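\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\renewcommand{\epsilon}{\varepsilon}
\let\phi\varphi
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ma}{\mathfrak{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Necessary and sufficient conditions for the Trace Theorem]{Traces of Sobolev spaces on Riemannian manifolds:\\ Necessary and sufficient conditions on the submanifold}
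\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study on which submanifolds the Trace Theorem of Gro\ss e and Schneider holds. Let $M^n$ be of bounded geometry, let $N^k$ be an arbitrary complete submanifold, and let $1<p<\infty$ and $\sigma=s-\frac{n-k}{p}>0$. For $s\geq 2+\frac np$, the trace space of $H^s_p(M)$ is the intrinsic Besov space $B^\sigma_{p,p}(N)$ if and only if, in balls of a fixed radius, $N$ is a single graph with uniformly bounded $B^\sigma_{p,p}$-norm. Consequently, the Trace Theorem holds for all $s$ exactly when $(M,N)$ is of bounded geometry. Minimal hypersurfaces asymptotic to Simons cones show that the number $2$ cannot be replaced by a smaller absolute constant. For uniformly $C^1$ submanifolds we give a necessary and sufficient condition for all $s$, except when $\sigma=1$ and $p\neq2$. In that case the condition can fail to be sufficient.
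\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how much geometric control on a noncompact submanifold is needed for the classical description of traces of fractional Sobolev spaces.

Let $(M^n,g)$ be a Riemannian manifold of bounded geometry, and let $N^k$ be a smooth submanifold which is complete in the induced metric. The Laplace--Beltrami operator $\Delta$ of $N$ defines the spaces $H^\tau_p(N)=(\Id-\Delta)^{-\tau/2}L_p(N)$, cf.\ \cite{Str83}, and real interpolation gives the Besov spaces $B^\tau_{p,p}(N)$. Hence, for every such $N$ one can ask whether
\begin{equation}\label{TT}
\Tr_N H^s_p(M)=B^{\sigma}_{p,p}(N),\qquad \sigma=s-\frac{n-k}{p}>0,\quad 1<p<\infty .
\end{equation}
This means that restriction to $N$ extends to a bounded and surjective operator between the two spaces.

Totally geodesic submanifolds were treated by Skrzypczak \cite{Skr90}. Gro\ss e and Schneider \cite{GS13} proved \eqref{TT}, with a linear and bounded right inverse, whenever the pair $(M,N)$ is of bounded geometry. That is, the second fundamental form of $N$ is bounded with all its covariant derivatives, the injectivity radius of $N$ is positive, and $N$ has a tubular neighbourhood of fixed width. We refer to \cite{VSD26} for a recent account, to \cite{Ama13} for weighted spaces, and to \cite{Lyk26} for uniform domains of finite smoothness. In these works uniform regularity is a hypothesis. Traces on much rougher sets are described in \cite{JW84,SS17,Chi26}, but in terms of the ambient space rather than the Laplacian of $N$.

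Our main result, Theorem \ref{main}, assumes nothing about $N$ beyond completeness. It states that for $s\ge 2+\frac np$,
\begin{equation}\label{intro-2}
\eqref{TT}\text{ holds}\qquad\Longleftrightarrow\qquad N\text{ is uniformly of class }B^\sigma_{p,p}.
\end{equation}
The right hand side means that, in normal coordinates of a fixed radius around each of its points, $N$ is a single graph with uniformly bounded $B^\sigma_{p,p}$-norm, cf.\ Definition \ref{uniform}. A linear and bounded extension operator then exists automatically. In Corollary \ref{converse} we deduce the converse of the theorem of Gro\ss e and Schneider: if \eqref{TT} holds for one $p$ and arbitrarily large $s$, then $(M,N)$ is of bounded geometry.

One might expect \eqref{intro-2} as soon as $H^s_p$ embeds into $C^1$, i.e., for $s>1+\frac np$. This is false. In Theorem \ref{simons} we construct submanifolds which degenerate to a singular cone and nevertheless satisfy \eqref{TT}, with $s-\frac np$ arbitrarily close to $2$. Thus, the range in \eqref{intro-2} is the best one that is independent of the dimension.

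For smaller $s$ we consider uniformly $C^1$ submanifolds, whose curvature may be unbounded. Let $\sigma\neq1$ or $p=2$. Theorem \ref{C1} shows that \eqref{TT} is then equivalent to the explicit condition
\[
\sum_{R\subset Q}\Big(\frac{\mu(R)}{\ell(R)^{\,n-(s-1)p}}\Big)^{\frac1{p-1}}\mu(R)\le C\mu(Q),
\]
where $Q,R$ are dyadic cubes and $\mu(Q)$ is the $B^\sigma_{p,p}$-energy of a local graph function over $Q$. The restriction on $\sigma$ cannot be dropped, cf.\ Example \ref{sigma1}. For all exponents, uniform regularity $C^t$ with $t>\max(1,\sigma)$ is sufficient, cf.\ Corollary \ref{holder}.

The earlier work closest to Theorem \ref{C1} is that of Maz'ya and Shaposhnikova \cite{MS09}. They develop trace theory and elliptic regularity for Lipschitz surfaces in $\R^n$ whose graph functions have gradients in a multiplier space, and they discuss the sharpness of such assumptions. For $\sigma>1$ our condition is of this kind, and the estimate for one Euclidean graph in Proposition \ref{graph}(i) is a variant of their results. The dyadic form of the condition comes from the Hardy inequality on trees of Arcozzi, Rochberg and Sawyer \cite{ARS02}. That $C^1$ regularity alone does not suffice for $\sigma=1$, $p=2$ is known from an example of David, cf.\ \cite{JK95}.

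The main difficulty in \eqref{intro-2} is that at the outset there are no uniform charts in which $B^\sigma_{p,p}(N)$ could be computed. We therefore apply the heat semigroup of $N$ to the traces of linear and quadratic polynomials. The linear ones show that $N$ is almost minimal on small scales. The quadratic ones show that the projection onto its tangent space is almost harmonic. A harmonic field of projections is constant, and a blow-up argument produces uniform graph coordinates. An induction on scales then gives their exact regularity.

\section{Preliminaries and notations}

\paragraph{\bf General notations.}
Throughout, $1\le k<n$, $1<p<\infty$, $p'=\frac p{p-1}$ and $s>\frac{n-k}p$. We fix an integer $m>s+1$ and put
\[
\sigma=s-\frac{n-k}{p},\qquad \theta=k-(\sigma-1)p=n-(s-1)p .
\]
We abbreviate $B^\tau=B^\tau_{p,p}$. Euclidean balls are denoted by $B(v,r)$ and $B_r=B(0,r)$, balls in $M$ by $B_r^M(x)$, and $\Omega_a=(-a,a)^k$. For $j\ge0$, $\cQ_j$ is the set of half-open dyadic cubes of side length $\ell(Q)=2^{-j}$. Moreover, $\delta_h^m$ is the $m$-th forward difference with step $h$, $\Delta_0$ is the Euclidean Laplacian, and $\cD$ stands for smooth functions with compact support. The letter $A$ denotes sufficiently large constants depending only on $n$ and $m$. Constants in $\lesssim$ and $\sim$ never depend on base points, scales or the functions being estimated, unless a scale has been fixed.

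\medskip
\paragraph{\bf Function spaces on $\R^d$.}
An \emph{envelope} is a sequence $c=(c_j)_{j\ge0}$ of nonnegative functions such that $c_j$ has a constant value $c_Q$ on each $Q\in\cQ_j$. Products of envelopes are taken termwise. We set
\[
\|c\|_\tau=\Big(\sum_j2^{j\tau p}\|c_j\|_p^p\Big)^{1/p},\qquad
[c]_\tau=\Big\|\Big(\sum_j4^{j\tau}c_j^2\Big)^{1/2}\Big\|_p,\qquad (\cI c)_j=\sum_{i\le j}c_i .
\]
Let $c^*_Q$ be the maximum of $c_{Q'}$ over the cubes $Q'$ of the same size with $\dist(Q,Q')\le A\ell(Q)$. Then $\|c^*\|_\tau\lesssim\|c\|_\tau$. For smooth functions $u_j$ we write $u_j\prec c_j$ if $|D^\ma u_j|\lesssim2^{j|\ma|}c_j$ for $|\ma|\le m$.

\begin{lem}\label{blocks}
Let $0<\tau\le s$.
\begin{itemize}
\item[(i)] If $u_j\prec c_j$, then $\|\sum u_j\|_{B^\tau}\lesssim\|c\|_\tau$ and $\|\sum u_j\|_{H^\tau_p}\lesssim[c]_\tau$.
\item[(ii)] Let $u=\sum u_j$ be the Littlewood--Paley decomposition of $u$. There is an envelope $c$ with $|D^\ma u_j|\le2^{j|\ma|}c_j$ for $|\ma|\le m+1$, $\|c\|_\tau\lesssim\|u\|_{B^\tau}$ and $[c]_\tau\lesssim\|u\|_{H^\tau_p}$.
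\item[(iii)] Let $S\subset\R^n$ be contained in a $1$-Lipschitz graph over a subset of $\R^k$. If $c_Q=0$ whenever $\dist(Q,S)>A\ell(Q)$, then $\|c\|_\tau\sim[c]_\tau$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the estimate for sums of smooth atoms, cf.\ \cite[Section 13]{Tri97}. Part (ii) is Peetre's maximal inequality, cf.\ \cite{Tri83}. For (iii) we follow \cite{FJ90}. Each cube $Q$ in question contains a set $E_Q$ with $|E_Q|\gtrsim|Q|$ on which $\dist(\cdot,S)\sim\ell(Q)$. By the Fefferman--Stein inequality we may replace $1_Q$ by $1_{E_Q}$ in $[c]_\tau$. The claim follows because the sets $E_Q$ have bounded overlap.
\end{proof}

We also use the following form of Meyers' estimate \cite{Mey63}. Let $1<q<\infty$, and let $a$ be a matrix function with $\|a-\Id\|_\infty$ small in terms of $q$ and $k$. If $B\subset\R^k$ is a ball of radius $t$ and $U\in W^1_q(2B)$, then
\begin{equation}\label{meyers}
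\|\nabla U\|_{L_q(B)}\lesssim t^{-1}\|U\|_{L_q(2B)}+t\|\dv(a\nabla U)\|_{L_q(2B)} .
\end{equation}
It follows from the interior estimate for $\Delta_0$ by absorbing the term $\dv((a-\Id)\nabla U)$.

\medskip
\paragraph{\bf Function spaces on manifolds.}
The manifold $M^n$ is always of bounded geometry: its injectivity radius is positive, and its curvature tensor is bounded with all covariant derivatives. We fix $r_0<\frac1{10}$ so small that all normal charts $\kappa_x:B_{4r_0}\to M$ are $2$-bi-Lipschitz. In these charts the metric and the transition maps have uniformly bounded derivatives. The space $H^s_p(M)$ is defined by localization in normal charts. Let the balls $B^M_r(x_\alpha)$, $r\le4r_0$, form a uniformly locally finite family, and let $\zeta_\alpha\in\cD(B^M_r(x_\alpha))$ have uniformly bounded derivatives. Then, cf.\ \cite[Chapter 7]{Tri92} and \cite[Section 3]{GS13},
\begin{equation}\label{loc}
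\sum_\alpha\|(\zeta_\alpha f)\circ\kappa_{x_\alpha}\|^p_{H^s_p(\R^n)}\lesssim\|f\|^p_{H^s_p(M)},\qquad
\Big\|\sum_\alpha\zeta_\alpha\cdot f_\alpha\circ\kappa_{x_\alpha}^{-1}\Big\|^p_{H^s_p(M)}\lesssim\sum_\alpha\|f_\alpha\|^p_{H^s_p(\R^n)} .
\end{equation}

Let $N$ be any complete Riemannian manifold, possibly with countably many components. The heat semigroup $P_t=e^{t\Delta}$ is contractive on $L_q(N)$ for $1\le q\le\infty$, and $\|\Delta P_t\|_{L_p\to L_p}\le C_p/t$, cf.\ \cite{Ste70,Str83}. Let $B^\tau_{p,q}(N)$ be the real interpolation spaces of the scale $H^\tau_p(N)$. We use the following facts from semigroup theory, cf.\ \cite[Sections 1.14, 1.15]{Tri78} and \cite[Chapter V]{Ama95}. The scale is stable under real interpolation, $\Id-\Delta:B^\tau(N)\to B^{\tau-2}(N)$ is an isomorphism, and $B^{-\tau}_{p,p}(N)$ is dual to $B^\tau_{p',p'}(N)$. For $0<\tau<2l$, $l\in\mathbb N$,
\begin{equation}\label{heatnorm}
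\|u\|_{B^\tau_{p,q}(N)}\sim\|u\|_p+\Big(\int_0^1\big(t^{l-\tau/2}\|\Delta^lP_tu\|_p\big)^q\frac{dt}t\Big)^{1/q}.
\end{equation}
Finally, the Davies--Gaffney estimate in $L_2$, cf.\ \cite{Dav92}, interpolated with contractivity, gives
\begin{equation}\label{gaffney}
\|1_UP_t1_V\|_{L_p\to L_p}\le\exp\big(-c_p\dist_N(U,V)^2/t\big).
\end{equation}
None of the constants in these statements depends on $N$.

\medskip
\paragraph{\bf Notations concerning submanifolds.}
A \emph{complete submanifold} $N^k\subset M$ is a smooth injectively immersed manifold without boundary which is complete in the induced metric. We say that $\Tr_N$ is \emph{bounded} if $\|f|_N\|_{B^\sigma(N)}\lesssim\|f\|_{H^s_p(M)}$ for $f\in\cD(M)$. It is then extended to $H^s_p(M)$ by density. By $N_\rho$ we denote $N$ with the metric $\rho^{-2}g|_N$. From \eqref{heatnorm} we obtain
\begin{equation}\label{scale}
\|u\|_{B^\sigma(N_\rho)}\lesssim\rho^{-k/p}\big(\|u\|_{L_p(N)}+\rho^\sigma\|u\|_{B^\sigma(N)}\big),\qquad0<\rho\le1 .
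\end{equation}

\section{Besov spaces on complete manifolds}

In this section $N^k$ is an arbitrary complete Riemannian manifold.

\subsection{Besov norms in almost Euclidean coordinates}
In a chart we have $\Delta=w^{-1}\dv(a\nabla\,\cdot\,)$, where $w=\sqrt{\det g_{ij}}$ and $a=(wg^{ij})$.

\begin{defi}
A chart $\Theta:\Omega_3\to N$ is \emph{$\eta$-admissible} if $a$ and $w$ have smooth extensions to $\R^k$ with the following property. The function $w-1$ and the entries of $a-\Id$ are bounded by $\eta$ and, if $\sigma>1$, are pointwise multipliers of $B^{\sigma-1}(\R^k)$ of norm at most $\eta$.
\end{defi}

\begin{prop}\label{charts}
Let $\sigma\ne1$ or $p=2$. There is $\eta_0=\eta_0(k,p,\sigma)>0$ with the following property. Let $(\Theta_\alpha)$ be $\eta_0$-admissible charts whose images overlap at most $L$ times, and let $\chi\in\cD(\Omega_3)$. Put
\[
\cR_\chi u=(\chi\cdot u\circ\Theta_\alpha)_\alpha,\qquad \cE_\chi(u_\alpha)=\sum_\alpha(\chi u_\alpha)\circ\Theta_\alpha^{-1}.
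\]
Then $\cR_\chi:B^\tau(N)\to\ell_p(B^\tau(\R^k))$ and $\cE_\chi:\ell_p(B^\tau(\R^k))\to B^\tau(N)$ are bounded for $\tau=\sigma$ and for $\tau=\min(\sigma,1)$. The bounds depend only on $k,p,\sigma,L$ and $\chi$.
\end{prop}

Note that the charts need not cover $N$.

\begin{proof}
Let $(a_\tau)$ be the assertion that both operators are bounded at level $\tau$ for all $\chi$. Let $(b_\tau)$ be the same assertion for $w\cR_\chi$ and $\cE_\chi w^{-1}$. We suppress the index $\alpha$. Only finitely many values of $\tau$ will be used, so that one $\eta_0$ suffices.

\emph{1. Step: $|\tau|<1$.} Let $q\in\{p,p'\}$. Summing \eqref{meyers} over balls of radius comparable to $t\le1$ gives
\begin{equation}\label{grad}
\|\cR_\chi u\|_{\ell_q(W^1_q)}\lesssim t^{-1}\|u\|_q+t\|\Delta u\|_q,\qquad u\in H^2_q(N).
\end{equation}
Hence, $\cR_\chi$ maps $B^1_{p,1}(N)$ into $\ell_p(W^1_p)$. Integration by parts and \eqref{grad} for $q=p'$ yield
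\[
|\langle\Delta P_t\cE_\chi u,f\rangle|=\Big|\sum_\alpha\int a\nabla(\chi u_\alpha)\cdot\nabla(P_tf\circ\Theta_\alpha)\Big|\lesssim t^{-1/2}\|u\|_{\ell_p(W^1_p)}\|f\|_{p'} .
\]
Thus, $\cE_\chi$ maps $\ell_p(W^1_p)$ into $B^1_{p,\infty}(N)$. Both operators are bounded on the $L_p$-level. Interpolation gives $(a_\tau)$ for $0<\tau<1$, and the same holds with $p'$ in place of $p$. The adjoints of $\cE_\chi$ and $\cR_\chi$ are $w\cR_\chi$ and $\cE_\chi w^{-1}$, so $(b_\tau)$ holds for $-1<\tau<0$.

This settles $\sigma<1$. If $\sigma=1$ and $p=2$, then $B^1(N)=W^1_2(N)$ and the claim is clear.

\emph{2. Step: $\sigma>1$.} By interpolation, $a-\Id$ and $w-1$ are small multipliers of $B^\tau(\R^k)$ for $0<\tau\le\sigma-1$. For these $\tau$, $w^{-1}$ is a multiplier as well, and $(a_\tau)$ implies $(b_\tau)$. If $\sigma\geq2$, then $(b_0)$ follows from $(b_{\pm1/2})$.

Let $1<\tau\le\sigma$ and $\mathcal L=\dv(a\nabla\,\cdot\,)$. By a Neumann series, $\Id-\mathcal L$ is an isomorphism $W^1_p\to W^{-1}_p$ and $B^\tau\to B^{\tau-2}$ on $\R^k$. Assume $(b_{\tau-2})$ and, if $\tau\ge2$, also $(a_{\tau-1/2})$. We prove $(a_\tau)$. For $u\in B^\tau(N)$ and $U=u\circ\Theta$ we have $\chi U\in\ell_p(W^1_p)$ by Step 1, and
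\[
(\Id-\mathcal L)(\chi U)=-w\cR_\chi\Delta u+\chi U-\dv(aU\nabla\chi)-a\nabla U\cdot\nabla\chi .
\]
The first term on the right is bounded in $\ell_p(B^{\tau-2})$ by $(b_{\tau-2})$. So are the others, by the $W^1_p$-bound if $\tau<2$ and by $(a_{\tau-1/2})$ if $\tau\ge2$. This bounds $\cR_\chi$.

Now let $\tilde\chi\in\cD(\Omega_3)$ equal $1$ on the support of $\chi$. For finite families $u$ of test functions,
\[
(\Id-\Delta)\cE_\chi u=\cE_{\tilde\chi}w^{-1}\big(w\chi u-\mathcal L(\chi u)\big).
\]
Together with $(b_{\tau-2})$ and density, this bounds $\cE_\chi$.

We obtain $(a_\tau)$ first for $1<\tau<2$, $\tau\le\sigma$, then for $\tau=1$ by interpolation, and finally for $\tau=\sigma$ by induction.
\end{proof}

\subsection{Local estimates without coordinates}

\begin{lem}\label{taylor}
Let $\sigma>2$, $u\in B^\sigma(N)$ and $0<t\le T\le1$. For measurable $U\subset N$ put $S=\sup_{0\le\tau\le T}\|P_\tau u\|_{L_p(U)}$. Then
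\begin{align}
\|\Delta u\|_{L_p(U)}&\lesssim T^{-1}S+T^{\frac\sigma2-1}\|u\|_{B^\sigma(N)},\label{tay1}\\
\|\Delta u-\Delta P_tu\|_{L_p(U)}+t\|\Delta^2P_tu\|_{L_p(U)}&\lesssim tT^{-2}S+T^{\frac\sigma2-1}\|u\|_{B^\sigma(N)}.\label{tay2}
\end{align}
\end{lem}

\begin{proof}
Let $\|u\|_{B^\sigma(N)}=1$ and $F(\tau)=(P_\tau u)|_U\in L_p(U)$. Since $u\in H^2_p(N)$, $F$ is $C^1$ on $[0,T]$. As $\|\Delta^mP_\tau u\|_p$ is nonincreasing, \eqref{heatnorm} gives $\|F^{(m)}(\tau)\|\lesssim\tau^{\sigma/2-m}$. Let $G$ be the Taylor polynomial of $F$ of degree $m-1$ at $T$. Then
\[
\|(F-G)^{(j)}(\tau)\|\lesssim\int_\tau^T\xi^{\frac\sigma2-1-j}d\xi\lesssim
\begin{cases}T^{\sigma/2-j},&j=0,1,\\ \tau^{-1}T^{\sigma/2-1},&j=2.\end{cases}
\]
By the case $j=0$ and Markov's inequality, $\|G^{(j)}\|\lesssim T^{-j}(S+T^{\sigma/2})$ on $[0,T]$. The left hand sides of \eqref{tay1} and \eqref{tay2} are $\|F'(0)\|$ and $\|F'(0)-F'(t)\|+t\|F''(t)\|$. Both estimates follow by writing $F=G+(F-G)$.
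\end{proof}

\section{Traces on graphs}

\subsection{A Hardy inequality}
Let $\phi$ be a smooth $\R^{n-k}$-valued function on an open convex subset of $\R^k$ with $|D\phi|\le1$. For dyadic cubes $Q$ whose closed $m\ell(Q)$-neighbourhood lies in this set we put
\begin{equation}\label{mu}
\mu(Q)=\int_Q\int_{|h|<\ell(Q)}\frac{|\delta^m_h\phi(v)|^p}{|h|^{k+\sigma p}}\,dh\,dv .
\end{equation}
Let $\nu(Q)$ be the same integral over $\ell(Q)/2\le|h|<\ell(Q)$, and let $\beta_Q=(\ell(Q)^{-\theta}\nu(Q))^{1/p}$. Then $\mu(Q)=\sum_{R\subset Q}\nu(R)$ and $\beta_Q\lesssim1$. By $K(Q)$ we denote the best constant in
\[
\sum_{R\subset Q}\nu(R)\Big(\sum_{R\subset R'\subset Q}c_{R'}\Big)^p\le K(Q)^p\sum_{R\subset Q}\ell(R)^\theta c_R^p,\qquad c_R\ge0 .
\]
Equivalently, $\|\beta\,\cI c\|_{\sigma-1}\le K(Q)\|c\|_{\sigma-1}$ for envelopes carried by the subcubes of $Q$. The numbers $\beta_Q$ and $K(Q)$ do not change when the graph and the cube are rescaled by the same power of $2$.

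\begin{lem}\label{hardy}
\begin{itemize}
\item[(i)] $K(Q)^{p'}$ is comparable to the least $C$ such that
\[
\sum_{R\subset Q'}\ell(R)^{\theta(1-p')}\mu(R)^{p'}\le C\mu(Q')\qquad\text{for all dyadic }Q'\subset Q .
\]
\item[(ii)] $K(Q)\le C_0(1+\max K(Q'))$, where $Q'$ runs through the dyadic children of $Q$.
\item[(iii)] If $\sigma<1$, then $K(Q)\lesssim1$. In general, if $\beta_R\le b_j$ for all $R\subset Q$ with $\ell(R)=2^{-j}\ell(Q)$, then
\[
K(Q)^p\le\sum_{j\ge0}b_j^p\,2^{j(\sigma-1)_+p}(j+1)^{p-1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \cite[Theorem 3]{ARS02}. We recall the reason. By duality, $K(Q)^{p'}$ is the best constant $C$ in
\[
\sum_{R\subset Q}\ell(R)^{\theta(1-p')}\Big(\sum_{R'\subset R}f_{R'}\nu(R')\Big)^{p'}\le C\sum_{R\subset Q}f_R^{p'}\nu(R),\qquad f_R\geq 0.
\]
The claim is now Carleson's embedding theorem for the measure $\nu$ and the nested sets $\{R':R'\subset R\}$.

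For (ii), the term $R=Q$ is controlled by $\beta_Q\lesssim1$. For the other terms, add $c_Q$ to $c_{Q'}$ for each child $Q'$ and use $K(Q')$.

For (iii), assume $\ell(Q)=1$ and note that
\[
2^{j(\sigma-1)}\|(\cI c)_j\|_p\le\sum_{i\le j}2^{(j-i)(\sigma-1)}\,2^{i(\sigma-1)}\|c_i\|_p .
\]
The two claims follow from Young's and H\"older's inequality, respectively.
\end{proof}

\subsection{Restriction and extension}\label{sec-graph}
Let $\phi$ be defined on $\Omega_{10m}$, with $\phi(0)=0$ and $|D\phi|\le\epsilon\le1$, and let $\Phi(v)=(v,\phi(v))$. We put
\begin{equation}\label{K}
K=\max\{K(Q):Q\in\cQ_0,\ Q\subset[-5m,5m]^k\}
\end{equation}
and regard $\beta$ as an envelope which vanishes outside these cubes.

Choose $\vartheta\in\cD(\{\frac12<|h|<1\})$ with integral $1$ and set
\[
S_j\phi=\phi-(-1)^m\int\delta^m_{2^{-j}h}\phi\;\vartheta(h)\,dh .
\]
Then $S_j$ is the convolution with the $2^{-j}$-dilate of a fixed function in $\cD(B_m)$ with integral $1$. The mean of $|\phi-S_j\phi|$ over $Q\in\cQ_j$ is $\lesssim2^{-j}\beta_Q$. Let $\phi_j=S_j^2\phi$ and $\Phi_j(v)=(v,\phi_j(v))$. For $j\ge1$ let
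\[
d_j=\phi_j-\phi_{j-1}=(S_j+S_{j-1})(S_j-S_{j-1})\phi,\qquad\omega_j=\beta_j^*+\beta_{j-1}^*,
\]
and let $\omega_0=0$. On $\Omega_{4m}$ we obtain
\begin{equation}\label{moll}
|\phi-\phi_j|\lesssim\epsilon2^{-j},\qquad|D^\ma\phi_j|\lesssim\epsilon2^{j(|\ma|-1)}\quad(\ma\ne0),\qquad|D^\ma d_j|\lesssim2^{j(|\ma|-1)}\omega_j\quad(\text{all }\ma).
\end{equation}
Ancestors of neighbouring cubes are neighbours, so $\beta^*\,\cI c\le(\beta\,\cI(c^*))^*$. Moreover, $\beta^*_{j-1}(\cI c)_j\lesssim\beta^*_{j-1}(\cI c)_{j-1}+c_j$. Hence, for all envelopes $c$,
\begin{equation}\label{omega}
\|\omega^*\,\cI c\|_{\sigma-1}\lesssim(1+K)\|c\|_{\sigma-1}.
\end{equation}

\begin{prop}\label{graph}
The following holds with constants independent of $\phi$.
\begin{itemize}
\item[(i)] For $\chi\in\cD(\Omega_3)$, the map $f\mapsto\chi\cdot f\circ\Phi$ extends to an operator $H^s_p(\R^n)\to B^\sigma(\R^k)$ of norm $\lesssim1+K$. There is a linear operator $E:B^\sigma(\R^k)\to H^s_p(\R^n)$ of norm $\lesssim1$ with $\chi\cdot(Eu)\circ\Phi=\chi u$.
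\item[(ii)] Suppose that $\|f\circ\Phi\|_{B^\sigma}\le\Lambda\|f\|_{H^s_p}$ for all $f\in\cD(\Omega_2\times B_A)$. Let $\lambda=\min(1,\frac\sigma2)$. Then for every $J\in\mathbb N$,
\[
K([0,1)^k)\le C_1(\Lambda+2^{-\lambda J}K)+C(J).
\]
\end{itemize}
\end{prop}

\begin{proof}
Points of $\R^n$ are written as $(v,y)\in\R^k\times\R^{n-k}$.

\emph{1. Step: Restriction.} We use a telescoping sum as in \cite{Mey81}. Let $f\in\cD(\R^n)$, with pieces $f_j$ and envelope $(C_j)$ from Lemma \ref{blocks}(ii). For $Q\in\cQ_j$ in $[-3,3]^k$, let $c_Q$ be the supremum of $C_j$ on the $A2^{-j}$-neighbourhood of $\Phi(Q)$. Put $c_Q=0$ otherwise. Since $k-\sigma p=n-sp$, Lemma \ref{blocks}(iii) gives $\|c\|_\sigma\lesssim\|f\|_{H^s_p}$. We have $f\circ\Phi=\sum u_j$, where $u_0=f_0\circ\Phi_0$ and
\[
u_j=f_j\circ\Phi_j+d_j\cdot\sum_{i<j}\int_0^1(\nabla_yf_i)(v,\phi_{j-1}+td_j)\,dt .
\]
Put $\tilde c_i=2^ic_i$. The chain rule and \eqref{moll} show that $\chi u_j\prec c_j+2^{-j}\omega_j(\cI\tilde c)_j$. The bound follows from \eqref{omega} and Lemma \ref{blocks}(i).

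\emph{2. Step: Extension.} By \eqref{moll} there is a fixed $\psi\in\cD(\R^{n-k})$ such that $\psi_j(v,y)=\psi(2^j(y-\phi_j(v)))$ equals $1$ on the graph. Let $\tilde\chi\in\cD(\Omega_4)$ equal $1$ on $\Omega_3$. For $u\in B^\sigma(\R^k)$, with pieces $u_j$ and envelope $c$, put
\[
Eu(v,y)=\sum_j\tilde\chi(v)u_j(v)\psi_j(v,y).
\]
The $j$-th term is $\prec c_j(v)$ and is supported within distance $A2^{-j}$ of the graph. By Lemma \ref{blocks} the series converges in $H^s_p$, with norm $\lesssim\|c\|_\sigma$. Restricting it termwise completes the proof of (i).

\emph{3. Step: Proof of (ii).} Let $c$ be carried by finitely many subcubes of $[0,1)^k$. Summing bump functions we find $q_l\in\cD(\Omega_2)$ with $q_l\ge c_l$ and $q_l\prec c_l^*$. The vector-valued function
\[
f(v,y)=\sum_lq_l(v)\,(y-\phi_l(v))\,\psi_l(v,y)
\]
has components in $\cD(\Omega_2\times B_A)$. As in Step 2, $\|f\|_{H^s_p}\lesssim\|c\|_{\sigma-1}$. Its restriction is $u=f\circ\Phi=\sum_{l<i}q_ld_i$. For $2^{-j-1}\le|h|<2^{-j}$ we therefore have
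\begin{equation}\label{ident}
\Big(\sum_{l\le j}q_l\Big)\delta_h^m\phi=\delta_h^mu+\sum_{l\le j}q_l\,\delta_h^m\phi_l-\sum_i\sum_{l<i}e_{li},\qquad e_{li}=\delta_h^m(q_ld_i)-1_{l\le j}\,q_l\,\delta_h^md_i .
\end{equation}
By \eqref{moll}, $|q_l\delta_h^m\phi_l|\lesssim2^{m(l-j)}2^{-l}c_l^*$. For $l\le j$ we have $e_{li}(v)=\delta_h^m[(q_l-q_l(v))d_i](v)$. If $l<i\le j$, we estimate this by $m$-th derivatives and get
\[
|e_{li}|\lesssim2^{m(i-j)}2^{l-i}2^{-i}\omega_i^*c_l^* .
\]
If $i>j$ and $l<i$, we estimate the terms of the difference separately and get
\[
|e_{li}(v)|\lesssim\min(1,2^{l-j})\,2^{-i}\sum_{b=0}^m(\omega_ic_l^*)(v+bh).
\]
Since $\min(1,2^{l-j})\le2^{\lambda(i-j)}2^{\lambda(l-i)}$, in both cases
\[
\Big\|\sum_{l<i}e_{li}\Big\|_p\lesssim\min\big(2^{m(i-j)},2^{\lambda(i-j)}\big)2^{-i}\|\hat c_i\|_p,\qquad\hat c_i=\omega_i^*\sum_{l<i}2^{\lambda(l-i)}c_l^* .
\]
We split the last sum at $l=i-J$. Using \eqref{omega} for $l\le i-J$ and $\omega^*\lesssim1$ for the rest, we find
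\[
\|\hat c\|_{\sigma-1}\lesssim\big(2^{-\lambda J}K+C(J)\big)\|c\|_{\sigma-1}.
\]
Now take the norm of \eqref{ident} in $L_p(|h|^{-k-\sigma p}\,dh\,dv)$ over $|h|<1$. The left hand side gives at least $\|\beta\,\cI c\|_{\sigma-1}$. The term $\delta_h^mu$ contributes $\lesssim\|u\|_{B^\sigma}\lesssim\Lambda\|c\|_{\sigma-1}$. As $\lambda<\sigma<m$, Young's inequality bounds the remaining terms by a multiple of $\|c\|_{\sigma-1}+\|\hat c\|_{\sigma-1}$. This proves (ii).
\end{proof}

\section{Coordinates on submanifolds and Trace Theorems}

In this section $N^k$ is a complete submanifold of $M^n$.

\subsection{Graph coordinates}
For each $x\in N$ we choose the normal chart $\kappa_x$ of $M$ so that $\R^k\times\{0\}$ corresponds to $T_xN$. We say that $N$ has a \emph{sheet of radius $r\le r_0$ and slope $\epsilon\le1$} at $x$ if there is a smooth map $\phi_x:B_r\to\R^{n-k}$ with $\phi_x(0)=0$ and $|D\phi_x|\le\epsilon$ such that $v\mapsto\kappa_x(v,\phi_x(v))$ is a chart of $N$. The function $\phi_x$ is then unique, and $D\phi_x(0)=0$.

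\begin{defi}\label{uniform}
We call $N$ \emph{uniformly $C^1$} if the following holds.
\begin{itemize}
\item[(U1)] For every $\epsilon\in(0,1]$ there is $r>0$ such that $N$ has a sheet of radius $r$ and slope $\epsilon$ at each point.
\item[(U2)] There is $r>0$ such that for every $x\in N$ the set $N\cap B^M_r(x)$ lies in a sheet at $x$.
\end{itemize}
If, in addition, $\sup_x\|\phi_x\|_{B^\sigma(B_r)}<\infty$ for some $r>0$, then $N$ is \emph{uniformly of class $B^\sigma_{p,p}$}. The uniform H\"older classes $C^t$, $t>1$, are defined in the same way.
\end{defi}

\begin{defi}
Assume (U1), and let $\mu_x$ be given by \eqref{mu} with $\phi=\phi_x$. We say that $N$ satisfies \eqref{W} if there are $r,C>0$ such that
\begin{equation}\tag{W}\label{W}
\sum_{R\subset Q}\ell(R)^{\theta(1-p')}\mu_x(R)^{p'}\le C\mu_x(Q)\qquad\text{for all }x\in N\text{ and all dyadic }Q\subset B_r .
\end{equation}
\end{defi}

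\begin{rem}\label{remW}
{\bf i)} By Lemma \ref{hardy}(i), \eqref{W} says that the numbers $K(Q)$ belonging to the functions $\phi_x$ are uniformly bounded for $Q\subset B_r$. By Lemma \ref{hardy}(iii), this always holds for $\sigma<1$. It also holds if $N$ is uniformly of class $C^t$ with $\max(1,\sigma)<t<m$, since then $\beta_R\lesssim\ell(R)^{t-1}$.

{\bf ii)} Let $s>1+\frac np$, i.e., $\theta<0$. Then \eqref{W} is equivalent to $\sup_x\|\phi_x\|_{B^\sigma(B_r)}<\infty$ for some $r>0$. Indeed, the term $R=Q$ gives $\mu_x(Q)\lesssim\ell(Q)^\theta$, which bounds the Besov norm on a smaller ball by the characterization through differences. Conversely, the cubes $R\in\cQ_j$ contribute at most $2^{-j|\theta|(p'-1)}\mu_x(Q)^{p'}$ to the sum, so a uniform bound on $\mu_x(Q)$ implies \eqref{W}.
\end{rem}

Consider a sheet of slope $\epsilon$ and radius $r\le\epsilon$ at $x$. We call a dyadic cube $Q=v_Q+[0,\rho)^k$ \emph{interior} if $|v_Q|+10m\sqrt k\,\rho\le r/2$. For such a cube we set $z_Q=(v_Q,\phi_x(v_Q))$ and
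\[
\kappa_Q(z)=\kappa_x(z_Q+\rho z),\qquad\phi_Q(v)=\frac{\phi_x(v_Q+\rho v)-\phi_x(v_Q)}\rho,\qquad\Theta_Q(v)=\kappa_Q(v,\phi_Q(v)).
\]
Section \ref{sec-graph} applies to $\phi_Q$. The corresponding number \eqref{K} is denoted by $\widetilde K(Q)$.

The next lemma rests on the fact that the induced metric depends quadratically on the slope.

\begin{lem}\label{adm}
There is $\eta_1>0$, depending only on $M,k,p,s,m$, such that $\Theta_Q$ is an $\eta_0$-admissible chart of $N_\rho$ whenever $\epsilon(1+\widetilde K(Q))\le\eta_1$. In particular, if (U1) and \eqref{W} hold and $\rho$ is small, then the charts belonging to $Q=[0,\rho)^k$ are $\eta_0$-admissible for all $x\in N$.
\end{lem}

\begin{proof}
Let $\phi=\phi_Q$, and let $G$ be the matrix of $g$ in the chart $\kappa_x$. The metric of $N_\rho$ is $D\Phi^TG(z_Q+\rho\Phi)D\Phi$. Hence, $w-1$ and the entries of $a-\Id$ have the form $\Psi(\Phi,D\phi)$, where $\Psi(z,\xi)$ has uniformly bounded derivatives for $|z|\le A$, $|\xi|\le A\epsilon$. We have $G(z_Q+\rho z)=\Id+O(\epsilon)$ and $\rho\le\epsilon$, and for $G=\Id$ the metric is $\Id+\xi^T\xi$. Therefore $\Psi$, $D_\xi\Psi$ and all derivatives of $\Psi$ involving $z$ are $O(\epsilon)$. This suffices for $\sigma\le1$.

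Let $\sigma>1$, and let $\tilde\chi\in\cD(\Omega_4)$ equal $1$ on $\Omega_3$. The functions $b_j=\tilde\chi\Psi(\Phi_j,D\phi_j)$ converge uniformly to $b=\tilde\chi\Psi(\Phi,D\phi)$. The chain rule and \eqref{moll} give
\[
b_j\prec\epsilon,\qquad b_j-b_{j-1}\prec\epsilon\,\omega_j .
\]
Let $u\in B^{\sigma-1}(\R^k)$ have pieces $u_j$ and envelope $c$. Then
\[
bu=\sum_j\Big(b_ju_j+(b_j-b_{j-1})\sum_{i<j}u_i\Big),
\]
and the $j$-th term is $\prec\epsilon c_j+\epsilon\,\omega_j(\cI c)_j$. By \eqref{omega} and Lemma \ref{blocks}, the multiplier norm of $b$ is $\lesssim\epsilon(1+\widetilde K(Q))$.
\end{proof}

\subsection{Trace Theorem for uniformly $C^1$ submanifolds}
We first prove that \eqref{W} is necessary. For later use we replace (U2) by the volume bound
\begin{equation}\tag{V}\label{V}
\vol_N\big(N\cap B^M_r(x)\big)\lesssim r^k,\qquad x\in M,\quad0<r\le3r_0,
\end{equation}
which clearly holds for uniformly $C^1$ submanifolds.

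\begin{prop}\label{necessary}
Let $\sigma\ne1$ or $p=2$. If (U1) and \eqref{V} hold and $\Tr_N$ is bounded, then \eqref{W} holds.
\end{prop}

\begin{proof}
We consider sheets of small slope $\epsilon$ and radius $r\le\epsilon$.

\emph{1. Step:} Let $Q$ be an interior cube of side length $\rho$ for which $\Theta_Q$ is $\eta_0$-admissible. We claim that $\phi_Q$ satisfies the hypothesis of Proposition \ref{graph}(ii) with a constant $\Lambda$ independent of $x,Q,\epsilon$ and $r$.

Let $f\in\cD(\Omega_2\times B_A)$ with $\|f\|_{H^s_p}=1$, and let $u=(f\circ\kappa_Q^{-1})|_N$. Dilation and the boundedness of $\Tr_N$ give
\[
\|u\|_{B^\sigma(N)}\lesssim\rho^{\frac np-s}=\rho^{\frac kp-\sigma}.
\]
If $(C_j)$ is the envelope of $f$, then \eqref{V} gives
\[
\rho^{-k/p}\|u\|_{L_p(N)}\lesssim\sum_j2^{j(n-k)/p}\|C_j\|_p\lesssim\sum_j2^{-j\sigma}\lesssim1 .
\]
Thus, $\|u\|_{B^\sigma(N_\rho)}\lesssim1$ by \eqref{scale}. The claim follows from Proposition \ref{charts}, applied to the single chart $\Theta_Q$ and a function $\chi$ which equals $1$ on $\Omega_2$.

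\emph{2. Step:} We choose the constants in the following order. Take $J$ with $C_0C_12^{-\lambda J}\le\frac12$, and put $K_0=2(C_1\Lambda+C(J))+1$. Take $\epsilon$ small with $\epsilon(1+C_0(1+K_0))\le\eta_1$. Finally, take $r\le\epsilon$ according to (U1).

Fix $x\in N$. We show that $K(Q)\le K_0$ for all interior cubes. Since $\phi_x$ is smooth, $\beta_R\le C_x\ell(R)^{m-1}$ for their subcubes $R$. By Lemma \ref{hardy}(iii), the assertion holds for all interior cubes below some size, which may depend on $x$.

Suppose that it holds for side length $\rho/2$, and let $Q$ be interior of side length $\rho$. All dyadic cubes of side length $\rho/2$ in $v_Q+\rho[-5m,5m]^k$ are interior. Hence, $\widetilde K(Q)\le C_0(1+K_0)$ by Lemma \ref{hardy}(ii), and $\Theta_Q$ is admissible by Lemma \ref{adm}. Step 1 and Proposition \ref{graph}(ii) yield
\[
K(Q)\le C_1\Lambda+\tfrac12(1+K_0)+C(J)=K_0 .
\]
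This completes the induction. Every dyadic cube in $B_{r/(50m)}$ is interior, so \eqref{W} follows.
\end{proof}

\begin{thm}\label{C1}
Let $M^n$ be of bounded geometry, and let $N^k$ be a complete, uniformly $C^1$ submanifold. Let $1<p<\infty$ and $\sigma=s-\frac{n-k}p>0$, where $\sigma\ne1$ or $p=2$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $\Tr_N:H^s_p(M)\to B^\sigma_{p,p}(N)$ is bounded.
\item[(b)] $\Tr_NH^s_p(M)=B^\sigma_{p,p}(N)$, and $\Tr_N$ has a linear and bounded right inverse.
\item[(c)] $N$ satisfies \eqref{W}.
\end{itemize}
\end{thm}

\begin{proof}
In view of Proposition \ref{necessary}, it remains to show that (c) implies (b). Fix a small $\rho$ as in Lemma \ref{adm} and a maximal subset $\{x_\alpha\}\subset N$ which is $\rho$-separated in $M$. Let $\kappa_\alpha$, $\Phi_\alpha$ and $\Theta_\alpha=\kappa_\alpha\circ\Phi_\alpha$ belong to $x_\alpha$ and $Q=[0,\rho)^k$. By volume comparison in $M$, the sets $\Theta_\alpha(\Omega_3)$ have bounded overlap. Since $\rho$ is fixed, the norms of $B^\sigma(N)$ and $B^\sigma(N_\rho)$ are equivalent.

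Choose $\zeta_\alpha\in\cD(B^M_{2\rho}(x_\alpha))$ with uniformly bounded derivatives and $\sum\zeta_\alpha=1$ on $N$. By (U2), $\zeta_\alpha|_N$ is supported in $\Theta_\alpha(\Omega_2)$. Let $\chi\in\cD(\Omega_3)$ equal $1$ on $\Omega_2$. Then
\[
\Tr_Nf=\cE_\chi\big((\zeta_\alpha f)\circ\kappa_\alpha\circ\Phi_\alpha\big)_\alpha .
\]
With the operators $E_\alpha$ of Proposition \ref{graph}(i) we define
\[
\mathrm{Ex}_Mu=\sum_\alpha\zeta_\alpha\cdot\big(E_\alpha(\chi\cdot u\circ\Theta_\alpha)\big)\circ\kappa_\alpha^{-1}.
\]
Both operators are bounded by \eqref{loc} and Propositions \ref{charts} and \ref{graph}(i). Moreover, $\Tr_N\mathrm{Ex}_Mu=\sum\zeta_\alpha u=u$.
\end{proof}

\begin{cor}\label{holder}
Let $1<p<\infty$ and $\sigma>0$ be arbitrary. If $N$ is uniformly of class $C^t$ for some $t>\max(1,\sigma)$, then statement (b) of Theorem \ref{C1} holds. For $\sigma<1$ it suffices that $N$ is uniformly $C^1$.
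\end{cor}

\begin{proof}
Condition \eqref{W} holds by Remark \ref{remW}.i, so only $\sigma=1$ needs a comment. In this case \eqref{W} also holds for some $\sigma'\in(1,t)$. Lemma \ref{adm} and Proposition \ref{charts} for $\sigma'$ show that $\cR_\chi$ and $\cE_\chi$ are bounded at level $1$. The proof of (b) then applies unchanged.
\end{proof}

\subsection{Trace Theorem for arbitrary complete submanifolds}
We come to the main result.

\begin{thm}\label{main}
Let $M^n$ be of bounded geometry, and let $N^k$ be any complete submanifold. Let $1<p<\infty$, $s\ge2+\frac np$ and $\sigma=s-\frac{n-k}p$. Then
\[
\Tr_NH^s_p(M)=B^\sigma_{p,p}(N)
\]
if, and only if, $N$ is uniformly of class $B^\sigma_{p,p}$. In this case $\Tr_N$ has a linear and bounded right inverse.
\end{thm}

The core of the proof is the following.

\begin{prop}\label{rigid}
Let $s\ge2+\frac np$. If $\Tr_N$ is bounded, then \eqref{V} and (U1) hold.
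\end{prop}

\begin{proof}
Put $\gamma=s-\frac np=\sigma-\frac kp\ge2$. In particular, $\sigma>2$. For $x\in M$ let $y=(y^1,\dots,y^n)=\kappa_x^{-1}$. We regard the $y^a$ as functions on $N\cap B^M_{3r_0}(x)$ and set
\[
N(z,r)=\{q\in N\cap B^M_{3r_0}(x):|y(q)-z|<r\},\qquad\Pi^{ab}=\langle\nabla^Ny^a,\nabla^Ny^b\rangle .
\]
Then $\sum_a\Pi^{aa}\gtrsim1$ and
\begin{equation}\label{leibniz}
2\Pi^{ab}=\Delta(y^ay^b)-y^a\Delta y^b-y^b\Delta y^a .
\end{equation}
All estimates below are uniform in $x$.

\emph{1. Step: Volume bound.} Let $V(r)=(r^{-k}\vol N(0,r))^{1/p}$. Taking the trace of a fixed cut-off function shows that $\vol N(0,3r_0)\lesssim1$.

Let $r\le r_0$, and let $u$ be the trace of a monomial in $y$ of degree $e\in\{1,2\}$, cut off between $|y|=r$ and $|y|=2r$. By dilation,
\[
\|u\|_{B^\sigma(N)}\lesssim r^{e+\frac kp-\sigma},\qquad\|u\|_p\lesssim r^{e+\frac kp}V(2r).
\]
We apply \eqref{tay1} with $U=N$ and $T=Lr^2\le1$ and obtain
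\[
\|\Delta u\|_p\lesssim r^{e-2+\frac kp}\big(L^{-1}V(2r)+L^{\frac\sigma2-1}\big).
\]
Now \eqref{leibniz} gives $V(r)\le CL^{-1}V(2r)+CL^{\sigma/2-1}$. Fixing $L=2C$ and iterating proves \eqref{V}.

\emph{2. Step: Heat flow of polynomials.} Let $|z|\le r_0$ and $e\in\{1,2\}$. Let $u$ be a function on $N$ which vanishes outside $N(0,3r_0)$ and satisfies $|u|\le|y-z|^e$. We claim that for $L\ge3$,
\begin{equation}\label{growth}
\sup_{\tau\le Lr^2}\|P_\tau u\|_{L_p(N(z,r))}\lesssim L^{3e/4}r^{e+\frac kp}.
\end{equation}
Put $d=L^{3/4}r$. We split $u$ into its parts on $|y-z|<d$ and on the annuli $2^id\le|y-z|<2^{i+1}d$. For the first part we use the contractivity on $L_\infty$, and for the others we use \eqref{gaffney} and $\dist_N\ge\dist_M$. Together with \eqref{V}, this bounds the left hand side of \eqref{growth} by a multiple of
\[
d^er^{\frac kp}+\sum_{i\ge0}(2^id)^{e+\frac kp}\exp(-c4^i\sqrt L),
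\]
which proves the claim.

Let $\zeta\in\cD(B_{3r_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{2r_0}$. First take $u=(y^a-z^a)\zeta(y)$, whose norm in $B^\sigma(N)$ is bounded. By \eqref{tay1} with $T=Lr^2$ and \eqref{growth},
\[
\|\Delta y^a\|_{L_p(N(z,r))}\lesssim r^{\frac kp-1}\big(L^{-1/4}+L^{\frac\sigma2-1}r^{\gamma-1}\big).
\]
With $L=r^{-1/\sigma}$ and $\varkappa=\frac1{4\sigma}$ we conclude that, for small $r$,
\begin{equation}\label{morrey}
\|\Delta y\|_{L_p(N(z,r))}\lesssim r^{\frac kp-1+\varkappa}.
\end{equation}

Next take $u=y^ay^b\zeta_J(y)$, where $\zeta_J=J^{-1}\sum_{j=0}^{J-1}\zeta(2^j\,\cdot\,)$, and put $W^{ab}=\frac12\Delta P_{r^2}u$. For small $r$ we have $\zeta_J=1$ on $B_r$. We apply \eqref{tay2} with $t=r^2$, $T=Lr^2$, and use \eqref{leibniz}, \eqref{growth} and \eqref{morrey}. This gives
\[
r^{-\frac kp}\big(\|\Pi^{ab}-W^{ab}\|_{L_p(N(0,r))}+r^2\|\Delta W^{ab}\|_{L_p(N(0,r))}\big)\lesssim r^\varkappa+L^{-\frac12}+L^{\frac\sigma2-1}r^{\gamma-2}\|y^ay^b\zeta_J\|_{H^s_p(\R^n)},
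\]
with a constant independent of $L$ and $J$. If $\gamma>2$, the last term tends to zero with $r$. If $\gamma=2$, then Lemma \ref{blocks}(i),(iii) with $S=\{0\}$ shows that $\|y^ay^b\zeta_J\|_{H^s_p}\lesssim J^{1/p-1}$. In both cases we choose first $L$, then $J$, and then $r$. Hence, there are smooth matrix functions $W=W_{x,r}$ on $N$ such that, uniformly in $x$,
\begin{equation}\label{harm}
\|\Pi-W\|_{L_p(N(0,r))}+r^2\|\Delta W\|_{L_p(N(0,r))}=o(r^{k/p})\qquad\text{as }r\to0 .
\end{equation}

\emph{3. Step: Improvement of the slope.} Let $\epsilon>0$ be sufficiently small in terms of $n,p$ and $s$. Suppose that $N$ has sheets of slope $\epsilon$ and radius $r_i\to0$ at points $x_i$. We claim that
\begin{equation}\label{flat}
\sup_{B_{r_i/2}}|D\phi_{x_i}|\to0 .
\end{equation}
It suffices to prove this along a subsequence. Let $\phi^i(v)=r_i^{-1}\phi_{x_i}(r_iv)$ on $B_1$, and let $g_i$ be the metric of $N_{r_i}$ in the corresponding chart. Write $y=(y',y'')\in\R^k\times\R^{n-k}$. In any chart, $\Delta=g^{jl}\partial_j\partial_l+(\Delta v^l)\partial_l$. Therefore
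\begin{equation}\label{mse}
g_i^{jl}\partial_j\partial_l\phi^i=F_i,\qquad F_i=r_i\big(\Delta y''-D\phi^i\,\Delta y'\big),
\end{equation}
where $\Delta y$ is evaluated at the point of the sheet over $r_iv$. For large $i$ we have $|g_i^{-1}-\Id|\lesssim\epsilon$. By \eqref{morrey},
\[
\|F_i\|_{L_p(B(v,t))}\lesssim r_i^\varkappa\,t^{\frac kp-1+\varkappa}\qquad\text{whenever }B(v,t)\subset B_1 .
\]
The interior $W^2_p$-estimate for small perturbations of $\Delta_0$ shows that $(\phi^i)$ is bounded in $W^2_{p,\rm loc}(B_1)$. On $B(v,t)\Subset B_1$ we write $\phi^i$ as the Newtonian potential of $1_{B(v,t)}\Delta_0\phi^i$ plus a harmonic function. For $0<\lambda\le\frac12$ this gives
\[
\|D^2\phi^i\|_{L_p(B(v,\lambda t))}\le C(\lambda^{k/p}+\epsilon)\|D^2\phi^i\|_{L_p(B(v,t))}+Ct^{\frac kp-1+\varkappa}.
\]
Choose $\lambda$, and then $\epsilon$, such that $C(\lambda^{k/p}+\epsilon)\le\frac12\lambda^{k/p-1+\varkappa}$. Iteration yields $\|D^2\phi^i\|_{L_p(B(v,t))}\lesssim t^{k/p-1+\varkappa}$ locally in $B_1$. By Morrey's lemma, $(\phi^i)$ is bounded in $C^{1,\varkappa}_{\rm loc}(B_1)$.

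A subsequence converges to some $\phi$ in $C^1_{\rm loc}$ and weakly in $W^2_{p,\rm loc}$. The metrics converge locally uniformly to $g_\infty=\Id+D\phi^TD\phi$, and \eqref{mse} gives $g_\infty^{jl}\partial_j\partial_l\phi=0$. By Schauder theory $\phi$ is smooth, cf.\ \cite[Theorem 9.19]{GT01}. The matrices $\Pi$ converge locally uniformly to the orthogonal projection $\Pi_\infty$ onto the tangent space of the graph of $\phi$.

Let $W_i$ be $W_{x_i,2r_i}$ in the rescaled chart, and let $a_i$ be the coefficient matrix belonging to $g_i$. By \eqref{harm}, $W_i\to\Pi_\infty$ and $\dv(a_i\nabla W_i)\to0$ in $L_{p,\rm loc}(B_1)$. By \eqref{meyers}, $(W_i)$ is bounded in $W^1_{p,\rm loc}$. Passing to the weak limit, we get $\Delta_{g_\infty}\Pi_\infty=0$. The Hilbert--Schmidt norm satisfies $|\Pi_\infty|^2=k$, and hence
\[
0=\Delta_{g_\infty}|\Pi_\infty|^2=2|\nabla\Pi_\infty|^2 .
\]
Thus, $D\phi\equiv D\phi(0)=0$, which proves \eqref{flat}.

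\emph{4. Step: A uniform radius.} We use a point selection argument of the kind known for the harmonic radius, cf.\ \cite{And90}. Fix $\epsilon$ as in Step 3. Let $\rho(x)$ be the supremum of the radii of sheets of slope $\epsilon$ at $x$. Since $N$ is smooth, $\rho$ is locally bounded away from zero.

Assume that $\inf\rho=0$, and start from a point $x$ with small $\rho(x)$. As long as there is $x'$ with $\dist_N(x,x')\le10\rho(x)$ and $\rho(x')<\rho(x)/2$, replace $x$ by $x'$. By completeness this stops after finitely many steps. We obtain points $x_i$ with $\rho_i=\rho(x_i)\to0$ such that $\rho\ge\rho_i/2$ on $U_i=\{\dist_N(x_i,\cdot)<10\rho_i\}$.

By Step 3, at every point of $U_i$ there is a sheet of radius $\rho_i/6$ and slope $o(1)$, uniformly as $i\to\infty$. A path in $N$ of length at most $\rho_i/10$ starting in $U_i$ stays in the sheet of its initial point. On balls of radius $O(\rho_i)$, the transition maps between normal charts are $o(1)$-close in $C^1$ to Euclidean isometries. Each point of $U_i$ is reached from $x_i$ by at most $100$ such paths. Hence, in the chart $\kappa_{x_i}$ all tangent spaces of $U_i$ make an angle $o(1)$ with $\R^k$.

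Consequently, for large $i$ the map $y':U_i\to\R^k$ is a local diffeomorphism which shortens tangent vectors by a factor of at most $2$. By completeness, the radial segments of $B_{2\rho_i}$ lift to paths in $U_i$ starting at $x_i$. Their endpoints form a smooth section of $y'$ over $B_{2\rho_i}$, i.e., a sheet of radius $2\rho_i$ and slope $o(1)$ at $x_i$. This contradicts the definition of $\rho_i$.

Thus, $\inf\rho>0$ for every sufficiently small $\epsilon$, which is (U1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $N$ is uniformly of class $B^\sigma_{p,p}$, the assertions follow from Remark \ref{remW}.ii and Theorem \ref{C1}.

Conversely, let $\Tr_N$ be bounded and onto. Propositions \ref{rigid} and \ref{necessary} give (U1) and \eqref{W}. By Remark \ref{remW}.ii, only (U2) remains to be shown. Fix $\rho$ as in the last sentence of Lemma \ref{adm}, and apply Proposition \ref{charts} to the single chart at $x\in N$. We obtain $u_x\in\cD(N)$, supported in the sheet at $x$, with $u_x(x)=1$ and $\|u_x\|_{B^\sigma(N)}\lesssim1$.

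By the open mapping theorem, $u_x=\Tr_Nf_x$ with $\|f_x\|_{H^s_p(M)}\lesssim1$. As $s>1+\frac np$, the functions $f_x$ are uniformly Lipschitz and $\Tr_N$ is the pointwise restriction. Hence, $f_x$ has no zero in $B^M_c(x)$ for some $c>0$ independent of $x$. It follows that $N\cap B^M_c(x)$ lies in the support of $u_x$, and thus in the sheet at $x$.
\end{proof}

\begin{cor}\label{converse}
Let $M$ be of bounded geometry, and let $N$ be a complete submanifold. Then the following are equivalent.
\begin{itemize}
\item[(a)] The identity \eqref{TT} holds for one $p$ and arbitrarily large $s$.
\item[(b)] The identity \eqref{TT} holds for all $1<p<\infty$ and all $s>\frac{n-k}p$.
\item[(c)] The pair $(M,N)$ is of bounded geometry.
\end{itemize}
\end{cor}

\begin{proof}
That (c) implies (b) is the Trace Theorem of \cite{GS13}, and (b) trivially implies (a). Assume (a). By Theorem \ref{main} and the Sobolev embedding, $N$ is uniformly of class $C^t$ for every $t$. The covariant derivatives of the second fundamental form at $x$ are determined by the derivatives of $\phi_x$ and of the ambient metric at $0$. Hence, they are bounded.

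The uniform $C^4$-bounds and the inverse function theorem show that two maps are diffeomorphisms on neighbourhoods of a fixed size: the exponential map of $N$ at $x$, and the normal exponential map of the sheet near $x$. The first gives a positive injectivity radius. If two short normal geodesics starting at $x,x'\in N$ meet, then $x'$ lies in the sheet at $x$ by (U2), and hence $x'=x$. Thus, $N$ has a tubular neighbourhood of fixed width.
\end{proof}

\section{Counterexamples and outlook}

\subsection{The threshold $2+\frac np$}

\begin{thm}\label{simons}
Let $k\ge7$ be odd, $n=k+2$, $p=k^2/2$ and $s=2$. There is a complete, properly embedded submanifold $N^k\subset\R^n$ which satisfies \eqref{TT} but violates (U1). Since $s-\frac np=2-\frac{2(k+2)}{k^2}\to2$ as $k\to\infty$, the number $2$ in Theorem \ref{main} cannot be replaced by a smaller absolute constant.
\end{thm}

We use two known results. Write $k=2l+1$, and let $\mathcal C\subset\R^{k+1}$ be the Simons cone, i.e., the cone over $Y=S^l(1/\sqrt2)\times S^l(1/\sqrt2)$.

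First, there is a smooth, connected, properly embedded minimal hypersurface $\Sigma\subset\R^{k+1}$ with $0\notin\Sigma$ which, outside a compact set, is the normal graph over the end of $\mathcal C$ of a function whose $j$-th derivatives are $O(|x|^{-j})$ for all $j\ge0$, cf.\ \cite{BDG69,Maz17}.

Second, let $W^j_{p,\delta}(\Sigma)$ be the space with norm $\sum_{i\le j}\||x|^{i-\delta-k/p}\nabla^iu\|_p$. Suppose that $\delta>0$ and that $\delta(\delta+k-2)$ is not an eigenvalue of $-\Delta_Y$. Then $\Delta:W^2_{p,\delta}\to W^0_{p,\delta-2}$ is onto. The dimension of its kernel is the number of eigenvalues of $-\Delta_Y$ below $\delta(\delta+k-2)$, counted with multiplicity. This is the Lockhart--McOwen theory on asymptotically conical manifolds, cf.\ \cite{LM85,Pac13}.

\begin{proof}[Proof of Theorem \ref{simons}]
Let
\[
N=\bigcup_{i\in\mathbb N}(2^{-i}\Sigma)\times\{i\}\subset\R^{k+1}\times\R .
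\]
Since $\Sigma$ is not a hyperplane, (U1) fails by scaling. By the classical trace theorem, $H^2_p(\R^n)$ has the trace space $\ell_p(B^{\sigma+1/p}(\R^{k+1}))$ on $\R^{k+1}\times\mathbb N$, where $\sigma=2-\frac2p$. It therefore suffices to show that restriction maps $B^{\sigma+1/p}(\R^{k+1})$ onto $B^\sigma(t\Sigma)$, with bounds in both directions that are independent of $t>0$.

Recall that $B^\sigma(t\Sigma)=(L_p,H^2_p)_{\sigma/2,p}$ consists of the sums $\sum u_j$ for which
\begin{equation}\label{J}
\big(2^{j\sigma}(\|u_j\|_p+4^{-j}\|\Delta u_j\|_p)\big)_{j\ge0}\in\ell_p .
\end{equation}

\emph{1. Step: Restriction.} Let $F\in B^{\sigma+1/p}(\R^{k+1})$ have pieces $F_j$ and envelope $(C_j)$, and let $u_j=F_j|_{t\Sigma}$. By minimality, $\Delta u_j$ is the tangential trace of $D^2F_j$. Hence, $|u_j|+4^{-j}|\Delta u_j|\lesssim C_j$. The monotonicity formula gives $\vol(t\Sigma\cap B(z,r))\lesssim r^k$ for all $t,z$ and $r$. Thus, $\|C_j\|_{L_p(t\Sigma)}\lesssim2^{j/p}\|C_j\|_{L_p(\R^{k+1})}$, and \eqref{J} follows with a uniform bound.

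\emph{2. Step: A weighted estimate.} The first three eigenvalues of $-\Delta_Y$ are $0$, $k-1$ and $2(k-1)$. The first two have multiplicities $1$ and $k+1$. For $\delta=2-\frac kp=2-\frac2k$ we have
\[
k-1<\delta(\delta+k-2)=2(k-1)-\tfrac4k+\tfrac4{k^2}<2(k-1).
\]
So the kernel of $\Delta$ in $W^2_{p,\delta}(\Sigma)$ has dimension $k+2$. It contains the restrictions of the affine functions and therefore consists of them. Moreover, $W^0_{p,\delta-2}=L_p$ and $H^2_p(\Sigma)=W^2_p(\Sigma)\subset W^2_{p,\delta}(\Sigma)$. Hence, for each $u\in H^2_p(t\Sigma)$ there is an affine function $P$ on $\R^{k+1}$ with
\begin{equation}\label{weighted}
\sum_{i\le2}\big\||x|^{i-2}\nabla^i(u-P)\big\|_{L_p(t\Sigma)}\lesssim\|\Delta u\|_{L_p(t\Sigma)} .
\end{equation}
Indeed, this holds for $t=1$ and is scale invariant.

\emph{3. Step: Extension at unit scale.} Let $\|u\|_p+\|\Delta u\|_p\le1$ on $t\Sigma$. We extend $u$ to a function whose norm in $W^2_p(\R^{k+1})$ is bounded independently of $t$.

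As $t\to0$, $t\Sigma$ converges smoothly to $\mathcal C$ away from the origin, and $\mathcal C\cap(B_2\setminus B_1)$ lies in no affine hyperplane. So there is $t_0>0$ such that for $t\le t_0$ the coefficients of $P$ are bounded by a multiple of $\|P\|_{L_p(t\Sigma\cap(B_2\setminus B_1))}$. This is $\lesssim1$ by \eqref{weighted}. For $t>t_0$ we take $P=0$ instead.

Let $\zeta\in\cD(B_2)$ equal $1$ on $B_1$, and put $v=u-\zeta P$ and $\varrho=|x|/(1+|x|)$. Then
\[
\sum_{i\le2}\|\varrho^{i-2}\nabla^iv\|_{L_p(t\Sigma)}\lesssim1 .
\]
For $t\le t_0$ and $|x|\le1$ this is \eqref{weighted}. In the remaining cases $|x|\gtrsim1$, the local geometry is uniformly bounded, and the interior $W^2_p$-estimate applies.

The normal segments of length $c|x|$ at the points $x\in t\Sigma$ form a tubular neighbourhood, and the $j$-th derivatives of the second fundamental form are $O(|x|^{-1-j})$. By scaling, both statements are uniform in $t$. Let $\mathbf n$ be a unit normal, and let $\psi\in\cD((-c,c))$ with $\psi(0)=1$. Put
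\[
\tilde v(x+\tau\mathbf n(x))=v(x)\psi(\tau/\varrho(x)).
\]
Then $|D^j\tilde v|\lesssim\sum_{i\le j}\varrho^{i-j}|\nabla^iv|(x)$ for $j\le2$. Hence, $\zeta P+\tilde v$ is the desired extension.

\emph{4. Step: Surjectivity.} Let $u=\sum u_j$ be as in \eqref{J}. We apply Step 3 on $2^jt\Sigma$ and scale back. This gives extensions $F_j$ of $u_j$ with
\[
\|F_j\|_p+4^{-j}\|D^2F_j\|_p\lesssim2^{-j/p}\big(\|u_j\|_p+4^{-j}\|\Delta u_j\|_p\big).
\]
Since $\sigma+\frac1p<2$, the series $\sum F_j$ converges in $B^{\sigma+1/p}(\R^{k+1})$, with the required bound. Its restriction is $u$.
\end{proof}

\subsection{The exponent $\sigma=1$}
The restriction on the exponents in Theorem \ref{C1} cannot simply be omitted.

\begin{ex}\label{sigma1}
Let $k=1$, $n=2$, $\sigma=1$ and $1<p<\frac65$. We construct a uniformly $C^1$ submanifold of $\R^2$ which satisfies \eqref{W} but for which $\Tr_N$ is unbounded. For large $J\in\mathbb N$ put $\epsilon=J^{-1/p'}$ and $\lambda=16^J$, and consider the classical Riesz product
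\[
b(t)=\operatorname{Im}\prod_{j=1}^J\big(1+iJ^{-1/2}\cos4^jt\big).
\]
It has degree less than $2\cdot4^J$ and satisfies $|b|\le\sqrt e<2$. Its Fourier coefficients at $4^j$, $1\le j\le J$, equal $\frac12J^{-1/2}$. Let $\Gamma_J$ be the curve with arc length parametrization $(X,J+Y)$, where
\[
Y(t)=\epsilon\lambda^{-1}\sqrt{2+b(t)}\,\sin\lambda t,\qquad X(t)=\int_0^t\sqrt{1-Y'(\tau)^2}\,d\tau .
\]
Bernstein's inequality gives $|Y^{(l)}|\lesssim\epsilon\lambda^{l-1}$ for $l\ge0$. Each curve is smooth and periodic, and the slopes tend to zero as $J\to\infty$. Hence, $N=\bigcup_{J\ge J_0}\Gamma_J$ is uniformly $C^1$.

For $x\in\Gamma_J$, the function $\phi_x$ differs from an affine function by $O(\epsilon/\lambda)$, and $|\phi_x^{(m)}|\lesssim\epsilon\lambda^{m-1}$. Thus, $\beta_R\lesssim\epsilon2^{-|j-4J|}$ for $R\in\cQ_j$. Lemma \ref{hardy}(iii) gives $K(Q)^p\lesssim\epsilon^pJ^{p-1}=1$, so \eqref{W} holds.

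On the other hand, uniformly in $t$,
\[
X'=1-\tfrac{\epsilon^2}4(2+b)(1+\cos2\lambda t)+o(\epsilon^2).
\]
Estimating the error term by Bessel's and H\"older's inequalities, we find
\[
\Big(\sum_{j=1}^J|\widehat{X'}(4^j)|^p\Big)^{1/p}\gtrsim\epsilon^2J^{\frac1p-\frac12}=J^{\frac3p-\frac52}\to\infty .
\]
The function $\delta_h^2X$ is periodic, and $|\widehat{X'}(4^j)|\lesssim h^{-1}\|\delta_h^2X\|_{L_p(0,2\pi)}$ for $4^{-j}\le h\le2\cdot4^{-j}$. Hence, the $B^1(\R)$-norm of any function which equals $X$ on $[0,8]$ tends to infinity with $J$. But such a function is the trace on $\Gamma_J$ of $z_1\zeta(z_1,z_2-J)$, for a fixed $\zeta\in\cD(\R^2)$. So $\Tr_N$ is unbounded.
\end{ex}

\begin{rem}
Two questions are not answered here. For $\sigma=1$ and $p\ne2$ we only have the sufficient condition of Corollary \ref{holder}. For $s<2+\frac np$ we do not describe the submanifolds which satisfy \eqref{TT} without being uniformly $C^1$. The proof of Theorem \ref{simons} suggests that such a description has to involve the spectra of the links of minimal cones.
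\end{rem}

\end{document}
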